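\documentclass[twoside,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Castravet's Fano varieties are not birationally rigid]
{A short proof that Castravet's Fano varieties of index one are not birationally rigid}
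\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{The conjecture of Pukhlikov and Castravet's theorem}

Pukhlikov proposed the following statement (see \cite[Conj.~1.1]{Ca2}):

\begin{conj}\label{conj}
Every smooth Fano variety $V$ with $\Pic(V)=\ZZ K_V$ is birationally
rigid when $\dim V\geq4$, and birationally superrigid when
$\dim V\geq5$.
\end{conj}

The evidence included the theorem of Iskovskikh and Manin on quartic
threefolds \cite{IM} and its analogues for hypersurfaces of higher
dimension \cite{P1}. Castravet \cite{Ca2} disproved Conjecture
\ref{conj}. Her examples are the general theta divisors $N$ on the
moduli space of rank $2$ stable bundles with fixed odd determinant on
a curve of genus $g\geq3$. She pulls $N$ back to a projective space of
extensions, using results of \cite{Ca1}, and cuts the resulting
hypersurface by a pencil of hyperplanes. The slices are specializations
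of smooth Fano varieties, so they are uniruled by \cite{KMM} and
deformation theory. Such a fibration is incompatible with rigidity.

\medskip

This note gives a shorter proof, which uses no fibration and no
rational curves. The purpose of the fibration is to produce a linear
system of threshold $0$, but any threshold below $1$ will do. The
hyperplane system itself has threshold at most $1/(g-1)$, as one sees
by restricting the adjunction formula to a plane curve. We also prove
everything that is needed about extensions. One dimension count gives
both stability and birationality, so the auxiliary families of
extensions in \cite[Claim~2.2]{Ca2} disappear. The degree of the
hypersurface, obtained in \cite{Ca1} by Grothendieck--Riemann--Roch, is
read off from two Euler characteristics. The whole proof is in Section
\ref{proof}. Section \ref{special} is a complement, which extends the
theorem from general to arbitrary smooth $N$.

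The idea of studying $N$ in the space of extensions is Castravet's.
Parametrizing the moduli space by extensions goes back to Tyurin and
Newstead (see \cite{N}), and the parametrization was analyzed in depth
by Bertram \cite{B} and Thaddeus \cite{T}. In particular, the
statements of Claims \ref{count} and \ref{degree} are known. The
lifting criterion behind the first is that of Lange and Narasimhan
\cite{LN}, and it is applied to unstable extensions in the same way in
\cite{Ca1}. The last step is modeled on the familiar fact that the
ample generator on a Fano variety of index $r$ has threshold $1/r$
\cite[Example~0.1]{P2}.

\medskip

We work over $\CC$. Let $V$ be a projective variety with
$\QQ$-factorial terminal singularities. Let $\Sigma$ be a \emph{moving}
linear system on $V$, that is, one of positive dimension without fixed
components, and let $D\in\Sigma$. The \emph{threshold of canonical
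adjunction} of $\Sigma$ is
$$c(\Sigma)=\sup\{\,b/a \;:\; a,b\in\ZZ_{>0},\ |aD+bK_V|\neq\emptyset\,\},$$
with the convention $\sup\emptyset=0$.

\begin{defn}[Pukhlikov; see {\cite[Def.~1.2]{Ca2}}]\label{rigid}
The variety $V$ is \emph{birationally rigid} if the following holds.
Given a birational map $\phi:V\dra V'$ to a projective variety with
$\QQ$-factorial terminal singularities, and a moving system $\Sigma'$
on $V'$, one can find a birational map $\alpha:V\dra V$ for which the
transform $\Sigma$ of $\Sigma'$ under $\phi\circ\alpha$ satisfies
$c(\Sigma)\leq c(\Sigma')$.
\end{defn}

We use the definition only through the following observation.

\begin{lemma}\label{below one}
Let $V$ be a smooth Fano variety with $\Pic(V)=\ZZ K_V$. If some smooth
projective variety birational to $V$ carries a moving system $\Sigma'$
with $c(\Sigma')<1$, then $V$ is not birationally rigid.
\end{lemma}

\begin{proof}
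Any moving system $\Sigma$ on $V$ lies in $|-mK_V|$ for some integer
$m\geq1$. Hence $c(\Sigma)=m\geq1>c(\Sigma')$.
\end{proof}

\section{Non-rigidity from the adjunction formula}\label{proof}

Fix a smooth projective curve $C$ of genus $g\geq3$ and a line bundle
$\xi$ of odd degree on $C$. Write $M$ for the moduli space of stable
bundles of rank $2$ and determinant $\xi$. Tensoring all bundles by a
fixed line bundle does not change $M$, so we may and do assume that
$$\deg\xi=2g-1.$$
We use the following standard facts. The variety $M$ is smooth,
irreducible and projective, of dimension $3g-3$. One has
$\Pic(M)=\ZZ\Theta$ \cite{DN}, with $\Theta$ very ample \cite{BV} and
$K_M=-2\Theta$ \cite{R}. A family $\cE$ of such stable bundles on
$S\times C$ defines a morphism $f:S\to M$. If $p:S\times C\to S$ is the
projection and $\ad\cE$ is the bundle of traceless endomorphisms, then
\begin{equation}\label{tangent}
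p_*\ad\cE=0,\qquad R^1p_*\ad\cE\cong f^*T_M.
\end{equation}

\begin{thm}[Castravet {\cite[Prop.~2.1]{Ca2}}]\label{main}
A general $N\in|\Theta|$ is a smooth Fano variety of dimension $3g-4$
with $\Pic(N)=\ZZ K_N$, and it is not birationally rigid.
\end{thm}

\begin{proof}
By Bertini's theorem $N$ is smooth and irreducible. By adjunction
$-K_N=\Theta|_N$, and by Lefschetz's theorem this class generates
$\Pic(N)$. It remains to verify the hypothesis of Lemma
\ref{below one}.

The space $W=\Ext^1(\xi,\cO_C)=H^1(\xi^{-1})$ has dimension $3g-2$. Let
$P\cong\PP^{3g-3}$ be the space of lines in $W$. A point $e\in P$ is a
non-split extension
$$0\to\cO_C\to E_e\to\xi\to0,$$
taken up to scalars. For an effective divisor $D$ on $C$, let
$P_D\subset P$ be the set of those $e$ for which the inclusion
$\xi(-D)\subset\xi$ lifts to $E_e$. A lift exists exactly when the
pulled-back extension splits, that is, when $e$ is killed by the
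surjection $H^1(\xi^{-1})\to H^1(\xi^{-1}(D))$. Thus $P_D$ is a linear
subspace of codimension $h^1(\xi^{-1}(D))$. Put
$$Z=\bigcup_{D\in\Sym^{g-1}C}P_D,\qquad\qquad
\Delta=\bigcup_{D\in|\xi|}P_D.$$

\begin{claim}\label{count}
The sets $Z$ and $\Delta$ are closed and irreducible, of codimension at
least $g$ and at least $1$ respectively. If $e\notin Z$, then $E_e$ is
stable. If $e\notin\Delta$, then the bundle $E_e$ determines $e$.
\end{claim}

\emph{Proof of Claim \ref{count}.} In both unions $D$ moves in an
irreducible projective family of dimension $g-1$. By Riemann--Roch,
$P_D$ has codimension $2g-1$ in the first union and $g$ in the second.
So each union is the image of a projective bundle over the family, and
the first assertion follows.

If $E_e$ is not stable, it has a line subbundle of degree at least $g$.
This subbundle cannot lie in $\cO_C$, so it maps isomorphically onto
some $\xi(-D)\subset\xi$ with $\deg D\leq g-1$. Then $e\in P_D$, and
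adding points to $D$ shows that $e\in Z$.

If $e\notin\Delta$, no nonzero section of $\xi$ lifts to $E_e$, so
$h^0(E_e)=1$. Hence the subbundle $\cO_C\subset E_e$ is the one
generated by the global sections, and it determines the extension up to
a scalar. This proves the claim.

\medskip

Let $U=P\setminus Z$. The identity element of $W^*\otimes W$ defines
the universal extension
\begin{equation}\label{universal}
0\to\cO_U(1)\boxtimes\cO_C\to\cE\to\cO_U\boxtimes\xi\to0
\end{equation}
on $U\times C$. By Claim \ref{count} it induces a morphism
$\kappa:U\to M$ which is injective on $U\setminus\Delta$. In particular
$\kappa$ is dominant, because $\dim U=\dim M$.

\begin{claim}\label{degree}
One has $\kappa^*\Theta\cong\cO_U(2g-1)$.
\end{claim}

\emph{Proof of Claim \ref{degree}.} By (\ref{universal}), the bundle
$\ad\cE$ has a filtration with quotients $\cO_U(1)\boxtimes\xi^{-1}$,
$\cO_{U\times C}$ and $\cO_U(-1)\boxtimes\xi$. The determinant of $Rp_*$
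is multiplicative in exact sequences, and
$\det Rp_*(\cO_U(k)\boxtimes L)=\cO_U(k\chi(L))$ for a line bundle $L$
on $C$. Since $\chi(\xi^{-1})=2-3g$ and $\chi(\xi)=g$, we get from
(\ref{tangent}) that
$$\kappa^*K_M=\det Rp_*\ad\cE
=\cO_U\big(\chi(\xi^{-1})-\chi(\xi)\big)=\cO_U(2-4g).$$
Now $K_M=-2\Theta$, and $\Pic(U)=\ZZ$ because $Z$ has codimension at
least $2$. This proves the claim.

\medskip

Let $X=\kappa^{-1}(N)$. For a morphism from a smooth irreducible variety
to a projective space, with image of dimension at least $2$, the
pull-back of a general hyperplane is smooth and irreducible (Bertini's
theorem, \cite[\S6]{J}). So $X$ is smooth and irreducible. It is not
contained in $\Delta$, being a general member of a linear system without
base points. Hence $X\to N$ is a generically injective morphism of
varieties of the same dimension, and so it is birational. By Claim
\ref{degree} and adjunction,
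\begin{equation}\label{adjunction}
K_X=\cO_X\big((2g-1)-(3g-2)\big)=\cO_X(1-g).
\end{equation}

Let $Y$ be a projective resolution of the closure of $X$ in $P$ which is
an isomorphism over $X$. Let $\Sigma'$ be the pull-back to $Y$ of the
system of hyperplanes, and let $H\in\Sigma'$. Suppose that
$G\in|aH+bK_Y|$ with $a,b>0$. In $P$, the set $Z$ has codimension at
least $g\geq3$ and the set $G\cap X$ has codimension at least $2$. A
general plane therefore misses $Z$, and cuts $X$ in a \emph{complete}
curve $\Gamma$ which meets $G$ in a finite set. By (\ref{adjunction}),
$$0\leq G\cdot\Gamma=\big(a-(g-1)b\big)\deg\Gamma.$$
Thus $c(\Sigma')\leq1/(g-1)<1$, and Lemma \ref{below one} finishes the
proof.
\end{proof}

\section{Special members of $|\Theta|$}\label{special}

For special $N$ the divisor $\kappa^*N$ might be singular or reducible.
The argument survives if (\ref{adjunction}) is replaced by the bound for
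the genus of a plane curve. We keep the notation of Section \ref{proof}.

\begin{prop}\label{all}
No smooth member $N$ of $|\Theta|$ is birationally rigid.
\end{prop}

\begin{proof}
As before, $N$ is a Fano variety with $\Pic(N)=\ZZ K_N$. The irreducible
set $\Delta\neq P$ is the zero locus of a form of degree $g$, namely the
determinant of the coboundary map $H^0(\xi)\to H^1(\cO_C)$. Hence it is
a hypersurface whose degree divides $g$. It is not a hyperplane. Indeed,
every $x\in C$ lies on a member of $|\xi|$, so $P_x\subset\Delta$. Under
Serre duality $W=H^0(K_C\otimes\xi)^*$, the point $P_x$ is evaluation at
$x$, so these points span $P$.

It follows that $\deg\Delta$ does not divide $2g-1$. By Claim
\ref{degree}, the closure of $\kappa^*N$ in $P$ then has a component
$X'\neq\Delta$, of some degree $d\leq2g-1$. By Claim \ref{count},
$\kappa$ maps $X'$ birationally to $N$.

Let $Y\to X'$ be a projective resolution, let $\Sigma'$ be the pull-back
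of the system of hyperplanes, and let $H\in\Sigma'$. The intersection
$\Gamma$ of $3g-5$ general members of $\Sigma'$ is a smooth irreducible
curve, birational to a plane curve of degree $d$, and $H\cdot\Gamma=d$.
Therefore
$$K_Y\cdot\Gamma+(3g-5)d=\deg K_\Gamma\leq d(d-3)\leq(2g-4)d,$$
that is,
\begin{equation}\label{negative}
K_Y\cdot\Gamma\leq(1-g)d.
\end{equation}
Since $\Sigma'$ has no base points, every effective divisor has
non-negative degree on $\Gamma$. So again $c(\Sigma')\leq1/(g-1)$, and
Lemma \ref{below one} applies.
\end{proof}

\begin{rmk}
If one is willing to use Mori theory, (\ref{negative}) also gives the
fibration of \cite{Ca2}, now for every smooth $N$. A dense open subset
of a general $F\in\Sigma'$ is covered by curves $\Gamma$ with
$K_F\cdot\Gamma\leq(2-g)d<0$. A smooth projective variety with this
property is uniruled \cite{MM}. Blowing up the base locus of a general
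pencil in $\Sigma'$ thus gives a smooth model of $N$ fibered over
$\PP^1$ with uniruled general fiber. Its canonical class is not
pseudo-effective over $\PP^1$, so by \cite[Cor.~1.3.3]{BCHM} it is
birational to a Mori fiber space whose base dominates $\PP^1$. Hence $N$
is not birationally rigid in the sense of Corti \cite[Def.~1.3]{Co}
either.
\end{rmk}

\end{document}
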